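# A universal model for dynamical systems with strange attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorenz system can be written as a damped two-well oscillator with one degree of freedom and a memory term. We prove that this oscillator becomes a universal model when its memory kernel, and nothing else, is allowed to vary. Fix any damping and stiffness, and any diffeomorphism of a closed manifold of any dimension. There is a positive, uniformly small kernel for which the oscillator has an attracting invariant manifold whose return map is as close as desired to that diffeomorphism. The kernel is a finite sum of exponentials. In particular, the oscillator contains the suspension of every hyperbolic strange attractor.

## 1 Introduction

Romanazzi [1] rewrites the Rössler and Lorenz systems as second order integro-differential equations (IDEs). He proposes such oscillators as a model for a class of strange attractors in three dimensions, and conjectures that their chaos comes from the memory terms. For the Lorenz system [2],

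$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=-bz+xy,\tag{1}$$

the reduction was found earlier by Festa, Mazzino and Vincenzi [3]. It gives

$$\ddot q+\gamma\dot q-\rho q+\tfrac12q^3+q\int_0^\infty K(\tau)\,q^2(t-\tau)\,d\tau=0,\tag{2}$$

with a single exponential as the kernel $K$.

In this paper we ask how much dynamics Eq. (2) can model. We keep the friction, the potential and the form of the memory term fixed, and change only $K$. We prove that the class of systems modelled then grows from particular three-dimensional examples to all diffeomorphisms of closed manifolds, up to an arbitrarily small error. The mechanism is explicit: the oscillator moves in short bursts, and the intervals between the bursts carry the coordinates of the prescribed orbit.

Section 2 states the result and discusses the energy balance. Section 3 reduces the motion with a long memory to a map from one burst to the next. Section 4 constructs the kernel and completes the proof. Section 5 compares the result with earlier work, and Section 6 concludes. Two technical arguments are given in the appendices.

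## 2 A second order IDE with a general kernel

### 2.1 The equation of motion

We use kernels of the form

$$K(\tau)=\sum_{j=1}^n c_je^{-jb\tau},\qquad b>0,\quad c_j\in\mathbb R .\tag{3}$$

The corresponding phase space is $\mathbb R^{n+2}$, with equations

$$\ddot q+\gamma\dot q-\rho q+\tfrac12q^3+q\sum_{j=1}^nz_j=0,\qquad \dot z_j=-jb\,z_j+c_jq^2 .\tag{4}$$

On a solution that is bounded for all real $t$, we have $z_j=c_j\int_0^\infty e^{-jb\tau}q^2(t-\tau)\,d\tau$. Hence $q$ solves Eq. (2) exactly.

The substitution $q=x$, $z_1=\sigma z-x^2/2$ turns the Lorenz system into the case $n=1$, with $\gamma=\sigma+1$, $\rho=\sigma(r-1)$ and $c_1=\sigma-b/2$.

### 2.2 Which dynamics does the IDE model?

We call a compact invariant manifold *normally attracting* if it attracts a neighbourhood and its normal directions contract exponentially, faster than any tangent direction.

**Theorem.** *Let $\gamma,\rho,\delta>0$ and let $\nu\ge1$ be an integer. Let $F$ be a $C^\nu$ diffeomorphism of a closed manifold $M$, and let $\mathcal U$ be a $C^\nu$ neighbourhood of $F$. There is a kernel (3), with $0<K(\tau)\le\delta$ for all $\tau\ge0$, for which the following holds.*

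1. *System (4) has a compact, normally attracting, invariant $C^\nu$ manifold $\mathcal N$ of dimension $\dim M+1$.*
2. *The flow on $\mathcal N$ has a global cross-section $\iota(M)$, where $\iota$ is a $C^\nu$ embedding.*
3. *The first return map to this section is $\iota\circ G\circ\iota^{-1}$, with $G\in\mathcal U$.*

For example, $\gamma=11$ and $\rho=270$, which come from Lorenz's own parameters, are allowed.

**Corollary.** *Let $\Omega$ be a transitive hyperbolic attractor of a diffeomorphism $F$ of a closed manifold. For all $\gamma,\rho,\delta>0$ there is a kernel (3), with $0<K\le\delta$, for which (4) has a hyperbolic attractor orbit equivalent to the suspension of $F|_\Omega$. It persists under small changes of all coefficients and carries a Sinai–Ruelle–Bowen measure.*

*Proof.* By structural stability [4], every $G$ that is $C^1$ close to $F$ has a hyperbolic attractor conjugate to $\Omega$. Since $\mathcal N$ is normally attracting, the orbits through this set form a hyperbolic attractor in $\mathbb R^{n+2}$. Hyperbolic attractors persist, and those of $C^2$ flows carry Sinai–Ruelle–Bowen measures [5]. ∎

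Thus Eq. (2) contains the Smale–Williams solenoid and the Plykin attractor. Products of hyperbolic toral automorphisms give attractors with any prescribed number of positive Lyapunov exponents.

The theorem also applies to any smooth ODE, in any dimension, on a bounded region. Cut the vector field off far outside the region, regard it as a field on a sphere, and take its time-one map as $F$. In this stroboscopic sense the one oscillator (2) also approximates the Rössler system.

### 2.3 Time rate of change of the energy

For $\mathcal E=\frac12\dot q^2-\frac\rho2q^2+\frac18q^4$, Eq. (2) gives

$$\frac{d\mathcal E}{dt}=-\gamma\dot q^2-q\dot q\int_0^\infty K(\tau)q^2(t-\tau)\,d\tau .$$

If $K=0$, the energy decreases and every solution comes to rest. Memory is therefore necessary for self-oscillation, as stated in [1]. On any bounded solution, the memory supplies on average exactly the power that friction removes.

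The long-time average of the rate of change of the kinetic energy is zero on every bounded solution, chaotic or not. Its sign, proposed as a criterion in [1], thus cannot detect chaos, and we work with a return map instead.

## 3 A return map for the bursts

### 3.1 Fast and slow variables

Fix $\kappa$ with $0<\kappa<\min(\gamma/4,\delta/2)$. Let $E$ be the span of the functions $e^{-j\beta\theta}$, $1\le j\le n$, where $\beta>0$. Take $k=\sum c_je^{-j\beta\theta}\in E$ with $k(0)=\kappa$, and set

$$K(\tau)=k(\varepsilon\tau),\qquad b=\varepsilon\beta ,$$

with $\varepsilon$ small. We collect the memory variables in the *profile* $U(\theta)=\sum z_je^{-j\beta\theta}\in E$. Its value $U(\theta)$ is the contribution of the past motion to the memory integral at a time $\theta/\varepsilon$ from now.

For $q>0$ put $s=\log q^2$ and $p=\dot q/q$. System (4) becomes

$$\dot s=2p,\qquad \dot p=\rho-U(0)-\tfrac12e^s-\gamma p-p^2,\qquad \dot U=\varepsilon U'+e^sk,\tag{5}$$

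where $U'=dU/d\theta$. When $q$ is small and $U(0)=u$, the growth rate $p$ relaxes to

$$\Lambda(u)=-\frac\gamma2+\sqrt{\frac{\gamma^2}4+\rho-u}\,,\qquad u<\rho+\frac{\gamma^2}{4}.$$

This rate is positive for $u<\rho$ and negative for $u>\rho$. All derivatives of $\Lambda$ are negative.

### 3.2 A single burst

For $\varepsilon=0$ the profile changes only by multiples of $k$. Write $S=q^2$ and $U=U_{\rm in}+\mu k$, and let $u=U_{\rm in}(0)$. Then

$$\dot S=2pS,\qquad \dot p=\rho-u-\kappa\mu-\tfrac12S-\gamma p-p^2,\qquad \dot\mu=S.\tag{6}$$

**Lemma 1.** *For $u<\rho$, exactly one orbit of (6) in $S>0$ tends exponentially to $(0,\Lambda(u),0)$ as $t\to-\infty$. As $t\to\infty$ it tends to $(0,\Lambda(u+\kappa m),m)$. The number $m=m(u)$ depends smoothly on $u$, and*

$$\rho<u+\kappa m(u)<\rho+\gamma^2/4 .$$

We call this orbit a *burst*, and $m=\int q^2dt$ its *mass*.

*Proof.* The eigenvalues at the initial equilibrium are $2\Lambda(u)>0$, $-(2\Lambda(u)+\gamma)$ and $0$. The orbit is a branch of its one-dimensional unstable manifold. Put $\bar p=p+\gamma/2$ and

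$$h=\rho+\tfrac14\gamma^2-u-\kappa\mu-\bar p^{\,2}-\tfrac14S .$$

Direct differentiation gives

$$\dot h=-2\bar p\,h+(\gamma/4-\kappa)S.\tag{7}$$

As $t\to-\infty$, $h$ tends to $0$ and $\bar p$ has a positive limit. Variation of constants then gives $h>0$ for all $t$.

It follows that the orbit is bounded and that $\mu$ increases to a limit $m$. The function $S$ is integrable and has a bounded derivative, so $S\to0$. Hence

$$\dot{\bar p}=D-\bar p^{\,2}+o(1),\qquad D=\rho+\tfrac14\gamma^2-u-\kappa m\ge0.$$

At late times $\bar p$ can cross a level other than $\pm\sqrt D$ in only one direction. So it converges to one of these two values, and $h\to0$.

If the limit of $\bar p$ were negative, Eq. (7) would make $h$ eventually increasing, which is impossible. If it were zero, then $D=0$, and $S$ and $m-\mu$ would decay exponentially. The inequality $h>0$ would give $\bar p^{\,2}<\kappa(m-\mu)$, so $\bar p$ would be integrable at $+\infty$. Eq. (7) would then keep $h$ away from zero. Therefore $D>0$ and $p\to\Lambda(u+\kappa m)$.

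Since $S\to0$, we have $\int^\infty p\,dt=-\infty$, so the limit of $p$ is not positive. Suppose that it is zero. Then $u+\kappa m=\rho$ and

$$\dot p+(\gamma+p)p=\kappa(m-\mu)-\tfrac12S .$$

From $\dot S/S\to0$ we get $(m-\mu)/S\to\infty$, so the right side is eventually positive. The negative part of $p$ then decays exponentially, which contradicts $\int^\infty p\,dt=-\infty$. Thus $u+\kappa m>\rho$.

The end point lies on a curve of equilibria whose two transverse eigenvalues are negative. The stable fibres of such a curve are smooth [6], and the unstable manifold depends smoothly on $u$. Hence $m(u)$ is smooth. ∎

### 3.3 The burst map

A burst changes the profile $U$ into

$$V=U+m(U(0))\,k .$$

After it, $q$ becomes exponentially small. The next burst comes when the accumulated growth rate returns to zero.

We call $U$ *admissible* if $U(0)<\rho$ and there is $\Delta=\Delta(U)>0$ such that $V<\rho+\gamma^2/4$ on $[0,\Delta]$, $V(\Delta)<\rho$, and

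$$\int_0^\theta\Lambda(V)<0\quad(0<\theta<\Delta),\qquad \int_0^\Delta\Lambda(V)=0 .\tag{8}$$

Since $V(0)>\rho$, these conditions are open. The *burst map* is

$$\mathcal TU=V(\,\cdot+\Delta).$$

This definition makes sense for any smooth $k$ with $k(0)=\kappa$, whether or not $k\in E$.

Consider the section $\Sigma_\varepsilon=\{s=-\varepsilon^{-1/2},\ p>0\}$, with coordinates $U$ and $w=p-\Lambda(U(0))$.

**Proposition 2.** *Fix $k\in E$ and a compact set of admissible profiles in $E$. There is $w_0>0$ such that, for small $\varepsilon$, the first return map of (5) to $\Sigma_\varepsilon$ is defined for $U$ near this set and $|w|\le w_0$. As $\varepsilon\to0$, it converges with all derivatives to $(U,w)\mapsto(\mathcal TU,0)$. The return time, multiplied by $\varepsilon$, converges to $\Delta(U)$.*

The proof is in Appendix A.

## 4 A kernel for a prescribed diffeomorphism

Smooth diffeomorphisms are dense, so we assume that $F$ is smooth.

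### 4.1 A scalar recurrence

A function $f$ on $\mathbb R^N$ defines the recurrence

$$H_f(x_1,\dots,x_N)=(f(x),x_1,\dots,x_{N-1}).$$

**Lemma 3.** *There are integers $N\ge2$ and $\ell=3N$, a smooth embedding $X:M\to(0,2\ell-1)^N$, a smooth map $\Pi$ from a neighbourhood of $X(M)$ to $M$, and a smooth function $f:\mathbb R^N\to[0,2\ell-1]$ such that*

$$\Pi\circ X=\mathrm{id},\qquad H_f^{\ell}=X\circ F\circ\Pi\quad\text{near }X(M).$$

*For $x\in X(M)$ and $0\le i<\ell$, the value $f(H_f^ix)$ lies in $(2i,2i+1)$.*

*Proof.* Embed $M$ in $(0,1)^d$, and let $\pi$ be a smooth retraction of a neighbourhood onto $M$. Put $N=2d$ and $\ell=6d$.

For $y\in M$, write six copies of its coordinate block in a row. Add $2i$ to the entry in position $i$, for $0\le i<\ell$, and call the resulting word $W(y)$. Let $X(y)$ be the last $N$ entries of $W(y)$, in reverse order.

We want the recurrence to produce the sequence $W(y),W(Fy),W(F^2y),\dots$. The integer part of the latest entry determines the position $i$ of the next one. The last complete block is among the latest $2d-1$ entries. Removing its integer parts gives a point $y'$ near $M$. Define the next entry as $2i$ plus the appropriate coordinate of $F(\pi y')$ if $i<d$, and of $\pi y'$ if $i\ge d$.

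This rule is smooth near the compact set of all $N$-entry windows of these sequences. Extend it to $\mathbb R^N$ with a cutoff to obtain $f$. For $x$ near $X(M)$, put $\Pi(x)=\pi y'$. The next $\ell$ entries then form $W(F\Pi x)$. ∎

From now on we write

$$Q=[-1,2\ell]^N,\qquad R=2\ell(N+1),\qquad \phi_0=0,\qquad \phi_j=x_1+\dots+x_j .$$

We also fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

### 4.2 Fourier synthesis by the memory term

The memory is linear in $q^2$, but the growth rate $\Lambda$ is nonlinear in the memory. This allows the traces of different bursts to interact.

For small, smooth, compactly supported functions $g_0,\dots,g_N\ge0$, put

$$\Gamma_g(x)=\int_{\mathbb R}\Big[1-\frac1{\Lambda(0)}\Lambda\Big(\sum_{j=0}^Ng_j(\theta+\phi_j)\Big)\Big]d\theta .$$

We shall see that this is the delay of the next burst caused by the traces $g_j$.

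**Lemma 4.** *Every smooth function on $Q$ can be approximated in $C^{\nu+1}(Q)$ by functions $\Gamma_g-C$, where $C$ is a constant and the $g_j$ are as small as we like in the uniform norm.*

*Proof.* Translating all the $g_j$ by the same amount does not change $\Gamma_g$. If two families have supports more than $2R$ apart, then $\Gamma_{g+\tilde g}=\Gamma_g+\Gamma_{\tilde g}$ on $Q$. The functions that can be approximated are therefore closed under addition.

The map $x\mapsto(\phi_1,\dots,\phi_N)$ is a linear isomorphism. By Fourier expansion and a small change of the frequencies, it suffices to approximate

$$A\cos(\omega_1\phi_1+\dots+\omega_N\phi_N+\psi_0),$$

where $A>0$ and $\omega_1,\dots,\omega_N$ are rationally independent.

Put $\omega_0=-\sum_{j\ge1}\omega_j$, put $\psi_j=0$ for $j\ge1$, and take

$$g_j(\theta)=\alpha\,\chi(-\theta)\chi(\theta-L)\,[1+\cos(\omega_j\theta+\psi_j)] .$$

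We have the expansion

$$1-\frac{\Lambda(u)}{\Lambda(0)}=\sum_{i=1}^{N+1}\frac{\lambda_i}{i!}u^i+O(u^{N+2}),\qquad \lambda_i>0 .$$

Choose $L=2^NA/(\lambda_{N+1}\alpha^{N+1})$ and let $\alpha\to0$. The following estimates hold together with their derivatives in $x$.

Outside $[R,L-R]$, the integrand is $O(\alpha)$ and is supported on a set of bounded length. On $[R,L-R]$, the Taylor remainder contributes $O(L\alpha^{N+2})=O(\alpha)$.

The Taylor polynomial is a finite sum of multiples of $\exp(i\sum n_j\vartheta_j)$, where $\vartheta_j=\omega_j(\theta+\phi_j)+\psi_j$ and $\sum|n_j|\le N+1$. Terms with $\sum n_j\omega_j\ne0$ integrate to $O(\alpha)$. In the other terms, rational independence forces $n_0=\dots=n_N$, and the common value is $0$ or $\pm1$.

The value $0$ gives a constant. The values $\pm1$ occur only in the power $N+1$, and together they contribute

$$2^{-N}\lambda_{N+1}\alpha^{N+1}(L-2R)\cos\Big(\sum_j\vartheta_j\Big)=A\cos\Big(\sum_{j\ge1}\omega_j\phi_j+\psi_0\Big)+O(\alpha).\qquad∎$$

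### 4.3 A kernel with compact support

Let $m_*=m(0)$. By Lemma 4, choose $\tilde f=\Gamma_g-C$ close to the function $f$ of Lemma 3. How close will be specified in Section 4.4. We may assume that $\tilde f(Q)\subset(-1,2\ell)$, that the $g_j$ are supported in an interval $[0,L]$, and that $\sum_j\sup g_j<\rho$. Recall that $\rho<\kappa m_*$.

For $a>0$ define

$$P=C+\int_0^{a+1}\Big[1-\frac{\Lambda(\kappa m_*\chi(\theta-a))}{\Lambda(0)}\Big]d\theta ,$$

$$k_*(\theta)=\kappa\chi(\theta-a)+\frac1{m_*}\sum_{j=0}^Ng_j(\theta-jP-a-1-R).$$

Since $\Lambda(\kappa m_*)<0$, we have $P-a\to\infty$ as $a\to\infty$. Fix $a$ so that $P>a+1+L+3R$, and put $\Theta=(N+1)P$.

Then $0\le k_*\le\kappa=k_*(0)$. Moreover, $k_*$ vanishes within distance $R$ of each of $P,2P,\dots$, and on $[\Theta-R,\infty)$.

Suppose that the last $N$ bursts had mass $m_*$, and that the intervals after them were $P+x_1,\dots,P+x_N$, most recent first. With a kernel $k$, they leave the profile

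$$I_k(x)=m_*\sum_{j=1}^Nk(\,\cdot+jP+\phi_j).$$

**Lemma 5.** *For $k=k_*$ and $x\in Q$, the profile $I_{k_*}(x)$ is admissible, and*

$$\Delta=P+\tilde f(x),\qquad \mathcal T\,I_{k_*}(x)=I_{k_*}(H_{\tilde f}\,x).$$

*Proof.* The profile vanishes at $\theta=0$, so the new burst has mass $m_*$. For $0\le\theta\le P+2\ell$,

$$V(\theta)=\kappa m_*\chi(\theta-a)+\sum_{j=0}^Ng_j(\theta+\phi_j-a-1-R).$$

The sum is less than $\rho$ and is supported in $[a+1,P-R]$. So $\Lambda(V)$ changes sign once, from negative to positive. For $P-R\le\theta\le P+2\ell$,

$$\int_0^\theta\Lambda(V)=\Lambda(0)\,\big[\theta-(P-C)-\Gamma_g(x)\big].$$

This gives (8) with $\Delta=P+\tilde f(x)$. After translation by $\Delta$, the term of the oldest burst is evaluated beyond $\Theta-R$, so it vanishes. The remaining terms form $I_{k_*}(H_{\tilde f}\,x)$. ∎

### 4.4 A sum of exponentials

We now replace $k_*$ by a sum of exponentials. Such a kernel never forgets completely, so we must control the remainder left by older bursts.

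Let $\mathcal X$ consist of the functions $Z\in C^{\nu+2}[0,\infty)$ that are given for $\theta>\Theta$ by a power series in $e^{-\beta\theta}$ without constant term, and for which the norm

$$\|Z\|=\max_{j\le\nu+2}\,\sup_{\theta\ge0}|Z^{(j)}(\theta)|+\sup_{\operatorname{Re}\theta>\Theta}|Z(\theta)|$$

is finite. This space contains $E$. It also contains $k_*$ and its derivatives, whose norms do not depend on $\beta$. Translations $Z\mapsto Z(\cdot+t)$ with $t\ge0$ do not increase the norm.

Schwarz's lemma gives $|Z(\theta)|\le e^{-\beta(\operatorname{Re}\theta-\Theta)}\|Z\|$ on the half-plane. Cauchy's estimates then give

$$\|Z^{(j)}(\cdot+t)\|\le C_j\,e^{-\beta}\|Z\|\qquad(t\ge\Theta+2),\tag{9}$$

with $C_j$ independent of $\beta$.

For $y\in M$, small $v\in\mathbb R^N$ and small $Z\in\mathcal X$, put

$$x=X(y)+v,\qquad U=I_k(x)+Z .$$

Apply the burst map $\ell$ times. Let $0=\theta_0<\dots<\theta_\ell$ be the cumulative burst times and $m_0,\dots,m_{\ell-1}$ the masses. Let $x^+$ list the last $N$ intervals minus $P$, most recent first. Define

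$$y^+=\Pi(x^+),\qquad v^+=x^+-X(y^+),\qquad Z^+=\mathcal T^\ell U-I_k(x^+).\tag{10}$$

**Proposition 6.** *For every $\eta>0$ we can choose $\tilde f$, numbers $\delta_1,\delta_2,\beta>0$, an integer $n$, and $k\in E$ with $k(0)=\kappa$ and $0<k\le2\kappa$, so that the following holds.*

*The map (10) is defined for $|v|\le\delta_1$ and $\|Z\|\le\delta_2$. In the coordinates $(y,v/\delta_1,Z/\delta_2)$, it is $\eta$-close in $C^{\nu+1}$ to the map with value $(F(y),0,0)$. Each interval $\theta_{i+1}-\theta_i$ lies within $1/4$ of $P+[2i,2i+1]$.*

*Proof.* We make the choices in order, allowing an error of $\eta/5$ for each of $\delta_1$, $\tilde f$, $\delta_2$, $\beta$ and $k$.

*Choice of $\delta_1$ and $\tilde f$.* Let $k=k_*$ and $Z=0$. By Lemma 5, $x^+=H_{\tilde f}^{\ell}(x)$. With $f$ in place of $\tilde f$, Lemma 3 would give

$$(y^+,v^+)=\big(F\Pi(X(y)+v),0\big).$$

In the scaled coordinates this differs from $(F(y),0)$ by $O(\delta_1)$. Fix $\delta_1$ small. Then take $\tilde f$ so close to $f$ that the further error in $(y^+,v^+/\delta_1)$ is small. This fixes $k_*$, $P$ and $\Theta$.

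*Choice of $\delta_2$.* The times and masses are determined recursively by $V_0=U$ and

$$m_i=m(V_i(\theta_i)),\qquad V_{i+1}=V_i+m_ik(\cdot-\theta_i)\ \text{ on }[\theta_i,\infty),\qquad \int_{\theta_i}^{\theta_{i+1}}\Lambda(V_{i+1})=0 .$$

In the last equation, the derivative with respect to $\theta_{i+1}$ is positive. By the implicit function theorem, the times and masses are $C^{\nu+2}$ functions of $(U,k)\in C^{\nu+2}\times C^{\nu+2}$. Their derivatives are bounded, and all $\ell$ steps are admissible, on a neighbourhood of the compact set $I_{k_*}(Q)\times\{k_*\}$.

So allowing $\|Z\|\le\delta_2$ changes $(y^+,v^+/\delta_1)$ by $O(\delta_2)$ in $C^{\nu+1}$, uniformly in $\beta$. Fix $\delta_2$ small, so that also all intervals stay in $P+(-1,2\ell)$.

*Choice of $\beta$.* Still with $k=k_*$, a sum of at most $N+1$ intervals lies within $R$ of a multiple of $P$. A sum of $N+1$ or more intervals exceeds $\Theta-R$. The kernel vanishes at all these points. Therefore $m_i=m(Z(\theta_i))$, and

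$$Z^+=Z(\cdot+\theta_\ell)+\sum_{i=\ell-N}^{\ell-1}\big[m(Z(\theta_i))-m(0)\big]\,k_*(\cdot+\theta_\ell-\theta_i).$$

We have $\theta_{\ell-N}=\theta_{2N}\ge(N+2)(P-1)\ge\Theta+2$. Thus $Z$ occurs only at arguments where (9) applies. Hence $Z^+/\delta_2=O(e^{-\beta})$ in $C^{\nu+1}$, with a constant independent of $\beta$. Fix $\beta$ large.

*Choice of $k$.* Write $k_*(\theta)=\zeta\varphi(\zeta)$ with $\zeta=e^{-\beta\theta}$. The function $\varphi\ge0$ is smooth on $[0,1]$ and vanishes near $[0,e^{-\beta\Theta}]$. Extend it by zero to the disc $|\zeta|\le e^{-\beta\Theta}$.

Mergelyan's theorem [7] says that on a compact plane set with connected complement, a continuous function that is holomorphic in the interior is a uniform limit of polynomials. Apply it to $\varphi^{(2\nu+4)}$ on the union of the disc and $[0,1]$, and integrate $2\nu+4$ times from $0$. This gives polynomials that converge to $\varphi$ on this set, with $2\nu+4$ derivatives. Taking real parts of the coefficients preserves the convergence.

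Add constants tending to $0$ to make the polynomials positive on $[0,1]$. Multiply them by constants tending to $1$ to make their value at $1$ equal to $\kappa$. Multiplying by $\zeta$, we obtain sums of exponentials $k$ with

$$k(0)=\kappa,\qquad 0<k\le2\kappa,\qquad \max_{j\le\nu+2}\|k^{(j)}-k_*^{(j)}\|\to0 .$$

For such $k$,

$$Z^+=Z(\cdot+\theta_\ell)+I_k(x)(\cdot+\theta_\ell)+\sum_{i<\ell}m_ik(\cdot+\theta_\ell-\theta_i)-I_k(x^+).$$

By this formula, (9), and the derivative bounds for the times and masses, the map (10) converges in $C^{\nu+1}$ to the map for $k_*$. Fix $k$ close enough to $k_*$.

The assertion about the intervals follows from the last statement of Lemma 3, provided the errors above are taken small enough. ∎

### 4.5 The invariant manifold

We use the following form of the graph transform, proved in Appendix B.

**Lemma 7.** *Given $F$ and $\mathcal U$, there is $\eta>0$ with the following property. Let $D$ be the closed unit ball of any finite-dimensional normed space. Let $\Phi:M\times D\to M\times D$ be smooth and $2\eta$-close in $C^{\nu+1}$ to $(y,u)\mapsto(F(y),0)$.*

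*Then $\Phi$ has an invariant $C^\nu$ graph $u=\psi(y)$ in the interior of $M\times D$. The graph is normally attracting and attracts all of $M\times D$. The induced map $G$ on $M$ belongs to $\mathcal U$.*

*Proof of the theorem.* Take $\eta$ from Lemma 7 and $k$ from Proposition 6. Restrict $Z$ to $E$. The profiles $\mathcal T^iU$, $0\le i<\ell$, then form a compact admissible subset of $E$, so Proposition 2 applies.

Let $\mathcal P_\varepsilon$ be the $\ell$-th return map to $\Sigma_\varepsilon$, and write $(U_\varepsilon^+,w^+)=\mathcal P_\varepsilon(U,w)$. Keep $x^+,y^+,v^+$ as in (10), and define

$$\Phi(y,v,Z,w)=\big(y^+,\ v^+,\ U_\varepsilon^+-I_k(x^+),\ w^+\big),$$

$$\mathcal H(y,v,Z,w)=\big(I_k(X(y)+v)+Z,\ w\big).$$

By construction, $\mathcal H\circ\Phi=\mathcal P_\varepsilon\circ\mathcal H$.

Use the fibre coordinate $u=(v/\delta_1,Z/\delta_2,w/w_0)$ with the maximum norm. By Propositions 2 and 6, $\Phi$ satisfies the hypothesis of Lemma 7 for small $\varepsilon$. Put $\iota(y)=\mathcal H(y,\psi(y))$. Then

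$$\mathcal P_\varepsilon\circ\iota=\iota\circ G,\qquad G\in\mathcal U .$$

The quantity $y^+$ is a smooth function of the profile $U$ alone, and its value at $\iota(y)$ is $G(y)$. Since $G$ is a diffeomorphism, $\iota$ is an embedding.

The map $\mathcal H$ is a submersion, because it is a translation in $(Z,w)$. It sends a neighbourhood of the graph onto a neighbourhood of $\iota(M)$, and it induces a surjection between their normal spaces. So $\iota(M)$ is normally attracting for $\mathcal P_\varepsilon$.

For $0\le i<\ell$ and small $\varepsilon$, the function $\Delta$ lies within $1/3$ of $P+[2i,2i+1]$ on the $i$-th return of $\iota(M)$ to $\Sigma_\varepsilon$. These $\ell$ sets are therefore disjoint, and $\mathcal P_\varepsilon$ is the first return map to $\iota(M)$.

The orbits through $\iota(M)$ thus form an embedded, normally attracting $C^\nu$ copy $\mathcal N$ of the mapping torus of $G$. Finally, $K(\tau)=k(\varepsilon\tau)$ has the form (3), and $0<K\le2\kappa<\delta$. ∎

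## 5 Discussion

The closest earlier results on Eq. (2) are the reductions in [1, 3], which treat one exponential kernel and three-dimensional dynamics. For that kernel, Tucker proved with computer assistance that a strange attractor exists at the classical parameters [8]. That attractor contains an equilibrium and is not uniformly hyperbolic.

The realization of prescribed dynamics in delay equations has been studied by Rybakowski [9] and by Faria and Magalhães [10], among others. In those results the nonlinearity is chosen to fit the target. Kozlov and Vakulenko [11] realize prescribed dynamics in Lotka–Volterra systems by choosing the interactions among many species. Here there is one degree of freedom and a fixed cubic nonlinearity, and only a positive scalar kernel is chosen.

Kuznetsov and Pikovsky [12] gave numerical evidence for a Smale–Williams attractor in a specially designed autonomous delay oscillator. Wilczak [13] proved by computer that such an attractor exists in Kuznetsov's periodically forced system. The corollary gives the suspensions of all hyperbolic attractors, analytically, in the Lorenz oscillator itself.

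Several ideas in the proof come from earlier work.

- Fowler and McGuinness [14] described Lorenz solutions as fast pulses separated by slow phases.
- Eq. (8) is an entry–exit relation; see [15], and [16] for the use of a scaled logarithmic variable.
- The burst map resembles the spike response model of a neuron [17].
- Storing many variables in one delayed signal is known from time-multiplexed computing [18]. There an external modulation supplies the clock, whereas our oscillator generates its own.
- For the Lorenz kernel, $\kappa<\gamma/4$ means $3\sigma<2b+1$. This is the threshold in Chen's Lyapunov-function study of homoclinic orbits [19], and the function $h$ in Lemma 1 plays a similar role.

The theorem has limits. Flows are captured through a return map or a time-one map. Some restriction of this kind is unavoidable, since for $K>0$ Eq. (2) has exactly three equilibria. The kernel is small pointwise but long, and we give no bounds on $n$ or $1/b$. The coefficients $c_j$ may have either sign. We do not know whether the result holds for decreasing kernels, or with all $c_j$ positive.

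## 6 Conclusions

The Lorenz oscillator with memory models far more than the Lorenz system. For any fixed damping and stiffness, a positive and uniformly small kernel makes its return map approximate any diffeomorphism of a closed manifold, on an attracting invariant manifold. Without memory the oscillator comes to rest. With a suitable memory it reproduces the suspension of any hyperbolic strange attractor, in any dimension.

## Appendix A: The limit of long memory

We prove Proposition 2 by showing that the return maps converge pointwise and have uniformly bounded derivatives of every order. Convergence of all derivatives then follows from the Arzelà–Ascoli theorem. By compactness, it suffices to work near one admissible profile.

**A bound on derivatives.** Consider a system $\dot w=\mathsf a(t,w,z)$, $\dot z=\mathsf b(t,w,z)$ with $w$ scalar. Suppose that, along a solution on an interval $J$:

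- $\partial_w\mathsf a\le-c<0$;
- the derivatives of $\mathsf a$ in $(w,z)$, of orders $1$ to $j$, are bounded by $C$;
- those of $\mathsf b$ are bounded by a function $\omega(t)$ with $\int_J\omega\le C$.

Then the derivatives of the solution with respect to its initial data, up to order $j$, are bounded independently of the length of $J$.

Indeed, by induction on the order, each derivative $(w_1,z_1)$ solves the variational equation with forcing terms $O(1)$ and $O(\omega)$. The first equation gives $|w_1(t)|\le C'(1+\sup_{t'\le t}|z_1(t')|)$. Gronwall's inequality in the second then bounds $z_1$.

**The four stages of a return.** In terms of $w=p-\Lambda(U(0))$, system (5) reads

$$\dot w=-\big(2\Lambda(U(0))+\gamma+w\big)w+O(\varepsilon+e^s),\qquad \dot U=O(\varepsilon+e^s),\qquad \dot s=2p .$$

Each error term is $\varepsilon$ times a smooth function of $U$, plus $e^s$ times another. Let $U_{\rm in}$ be the initial profile, and let $V=U_{\rm in}+m(U_{\rm in}(0))k$. We fix $w_0$ small and then a constant $A$ large.

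*Rise, from $s=-\varepsilon^{-1/2}$ to $s=-A$.* As long as $U$ is near $U_{\rm in}$ and $|w|\le2w_0$, the rate $p$ is bounded below by a positive constant. We use $s$ as the independent variable. The $w$-equation remains contracting, and $\int(\varepsilon+e^s)\,ds\le\sqrt\varepsilon+e^{-A}$. Hence

$$|U-U_{\rm in}|\le C(\sqrt\varepsilon+e^s),\qquad |w|\le w_0e^{-c(s+\varepsilon^{-1/2})}+C(\varepsilon+e^s).$$

So the assumptions persist up to $s=-A$, and the bound on derivatives applies. Any subsequential limit as $\varepsilon\to0$ solves the system with $\varepsilon=0$ and satisfies $|U-U_{\rm in}|+|w|=O(e^s)$. By the uniqueness in Lemma 1, it is the burst.

*Peak, between the two crossings of $s=-A$.* For large $A$, the burst crosses this level exactly twice, transversally. The passage takes a bounded time and depends smoothly on the data and on $\varepsilon$, including $\varepsilon=0$. It ends with $U$ near $V$ and $|w|\le w_0$.

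*Fall, from $s=-A$ to $s=-\varepsilon^{-1/2}$.* By Lemma 1, $\Lambda(V(0))<0<2\Lambda(V(0))+\gamma$. We use $-s$ as the independent variable and argue as for the rise. The bound on derivatives applies, and the final value of $w$ tends to zero.

Below any fixed level $s=-A'$, the profile changes by $O(\sqrt\varepsilon+e^{-A'})$. Above that level, the solution converges to the burst. Since $A'$ is arbitrary, the final profile tends to $V$. These three stages together last a time $O(\varepsilon^{-1/2})$.

*Silence, while $s\le-\varepsilon^{-1/2}$.* Put $\xi=\varepsilon s$ and restart the clock. Here $e^s\le e^{-1/\sqrt\varepsilon}$, so for bounded $\theta=\varepsilon t$ the profile is $V(\cdot+\theta)+o(1)$. Admissibility keeps $2\Lambda+\gamma$ bounded away from zero up to and slightly beyond $\theta=\Delta$. Therefore

$$w=o(1),\qquad \xi=2\int_0^\theta\Lambda(V)+o(1).$$

The rate $p$ is negative near $\theta=0$ and positive near $\theta=\Delta$. By (8), the first return to $\xi=-\sqrt\varepsilon$ occurs transversally at $\theta=\Delta+o(1)$. The state there tends to $(\mathcal TU_{\rm in},0)$.

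To bound the derivatives in this stage, treat its duration $T/\varepsilon$ as a parameter and rescale time to $J=[0,1/\varepsilon]$. Take $z=(U,\xi,T)$. Every derivative of its vector field is $O(\varepsilon)$, because $\varepsilon^{-j}e^{-1/\sqrt\varepsilon}=O(\varepsilon)$ for each $j$. The end values thus have bounded derivatives in the initial data and in $T$.

The return value of $T$ is determined by $\xi=-\sqrt\varepsilon$, and at that point $\partial_T\xi=2p$ is bounded away from zero. Implicit differentiation bounds all derivatives of this stage. Composing the four stages proves the proposition. ∎

## Appendix B: The invariant graph

We prove Lemma 7 by the classical graph transform [20]. Write $\Phi=(\mathsf f,\mathsf g)$. The constants below depend on $M$, $F$ and $\nu$, but not on the fibre space.

Let $\psi:M\to D$ be smooth, with $C^{\nu+1}$ norm at most $1$. The map $G_\psi(y)=\mathsf f(y,\psi(y))$ is $O(\eta)$-close to $F$ in $C^{\nu+1}$. For small $\eta$ it is a diffeomorphism whose inverse is bounded in $C^{\nu+1}$. The image of the graph of $\psi$ is therefore the graph of

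$$\psi^\sharp=\mathsf g(\cdot,\psi(\cdot))\circ G_\psi^{-1},$$

whose $C^{\nu+1}$ norm is $O(\eta)\le1$.

If $\Phi(y,u)=(y',u')$, comparison with the image of $(y,\psi(y))$ gives

$$|u'-\psi^\sharp(y')|\le C\eta\,|u-\psi(y)| .\tag{11}$$

Thus $\psi\mapsto\psi^\sharp$ is a contraction in the uniform norm. The iterates of $0$ converge uniformly and are bounded in $C^{\nu+1}$, so they converge in $C^\nu$.

The limit $\psi$ is $O(\eta)$ and has an invariant graph. The induced map $G$ is $O(\eta)$-close to $F$ in $C^\nu$, so it lies in $\mathcal U$.

By (11), distances to the graph, and normal components of tangent vectors, shrink by a factor $C\eta$ at each step. Since $DG^{-1}$ is bounded independently of $\eta$, the graph is normally attracting for small $\eta$. ∎
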